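\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Fit}{F}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\normaleq}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Normal subgroups of monomial groups and invariant $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
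\maketitle

\textbf{Abstract.} In 1967 Dornhoff asked whether normal subgroups of monomial groups are monomial. The question is still open for subgroups of odd order. We show that the answer is yes when the subgroup has odd order and $p$-length at most one for every prime $p$, and more generally when this holds modulo a normal subgroup with abelian Sylow subgroups. There is no bound on the number of primes or on the Fitting height, and the ambient monomial group is arbitrary. We also prove that a group of odd order with all $p$-lengths at most one is monomial if and only if certain of its $p$-by-cyclic subgroups are.

\medskip
\textbf{Introduction.} A finite group is \emph{monomial}, or an \emph{$M$-group}, if each of its irreducible complex characters is induced from a linear character of a subgroup. Dornhoff \cite{do} proved that normal Hall subgroups of $M$-groups are $M$-groups, and asked about arbitrary normal subgroups. Dade \cite{da1} and van der Waall found a counterexample of even order. It has long been conjectured that there is none of odd order.

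Dade \cite{da3} treated characters of odd prime power degree. The conjecture is known for $M$-groups which are nilpotent-by-supersolvable (Parks \cite{pa}), have a Sylow tower (Gunter \cite{gu}), or have order $p^aq^b$ (Loukaki \cite{lo1}). Dade and Loukaki developed their theory of linear limits \cite{dl} for the last of these results. Very recently Huang and Hua \cite{hh} settled the case of Fitting height at most three. Their argument also applies when the quotient by the second Fitting subgroup is $p$-nilpotent for each prime $p$ at which the Sylow subgroups are non-abelian. In these cases they prove Isaacs' stronger conjecture, that every primitive character inducing an irreducible character of an odd order $M$-group is linear. But they also show that this stronger conjecture fails at Fitting height four.

Let $\LL$ be the class of all groups of odd order which have $p$-length at most one for every prime $p$. It is closed under subgroups, factor groups and products of normal subgroups. We shall prove the following.

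\begin{main} Let $N$ be a normal subgroup of an $M$-group $G$. Suppose that $N/A\in\LL$ for some normal subgroup $A$ of $N$ whose Sylow subgroups are abelian. Then $N$ is an $M$-group.
\end{main}

The groups $G$ and $A$ may have even order. The class $\LL$ contains the odd order groups with a Sylow tower. It also contains $M$-groups of arbitrarily large Fitting height which have no Sylow tower and no non-trivial abelian Sylow subgroup. For instance, take the direct product of two iterated wreath products of extraspecial groups for distinct odd primes, with the primes in opposite orders. The example in \cite[\S4]{hh} is an extension of an abelian group by a group in $\LL$. So the Main Theorem applies to groups for which Isaacs' conjecture is false.

The proof rests on a description of the $M$-groups in $\LL$. Linear limits, which occur in its last condition, are recalled in \S\ref{Mono}.

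\begin{ThmA} The following are equivalent for any $N\in\LL$.
\begin{enumerate}
\item[(a)] $N$ is an $M$-group.
\item[(b)] $N$ is subnormal in some $M$-group.
\item[(c)] If $p$ is a prime, $x$ is a $p'$-element of $N$, and $E$ is maximal among the $p$-subgroups of $N$ normalized by $x$, then $E\gen{x}$ is an $M$-group.
\item[(d)] If $M\normaleq N$ and $\theta\in\Irr(M)$, then each linear limit of $(N,M,\theta)$ has a nilpotent section.
\end{enumerate}
\end{ThmA}

One consequence involves only the Sylow subgroups of $N$.

\begin{CorB} Let $N$ be a subnormal subgroup of odd order in an $M$-group. If, for each prime $p$, the Sylow $p$-subgroups of $N$ have class less than $p$ or exponent $p$, then $N$ is an $M$-group. In particular, this holds when all Sylow subgroups of $N$ have class at most two.
\end{CorB}

We do not settle the odd order conjecture in general. Our theorems also do not contain those of \cite{pa}, \cite{lo1} or \cite{hh}.

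As in Loukaki's work \cite{lo1,lo3}, we replace a character of a normal $p'$-subgroup by another one, which has the same stabilizer in the next $p$-layer but better extension properties. In \cite{lo3} and \cite{hh} the new character is built from regular orbits of $p$-groups on modules. The groups acting in our situation are not nilpotent, and need not have regular orbits. We therefore count the desired characters. Theorem \ref{CountThm} shows that their orbits are as numerous as certain conjugacy classes in a coset, and the existence of such classes is evident.

The first two sections contain preliminaries. The third proves a conjugacy theorem for the subgroups $E$ in Theorem A, and the fourth carries out the count. The fifth and sixth sections establish the two main implications in Theorem A. The proofs of the results stated above are completed in the seventh.

\section{Groups and characters}\label{Gps}

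All groups are finite. We follow the notation of \cite{dl}. Thus $H(\psi)$ is the stabilizer in $H$ of a character $\psi$, while $\Irr(G\mid\psi)$ is the set of irreducible characters of $G$ lying over $\psi$, and $\Lin(G)$ is the group of linear characters of $G$. We write $\Fit(G)$ and $\Fit_2(G)$ for the first and second Fitting subgroups. Clifford theory and isomorphisms of character triples are used as in \cite{is}.

The next proposition collects standard facts on coprime action; see \cite[Chapter 13]{is}.

\begin{proposition}\label{Coprime} Let $S$ act on a solvable group $R$, leaving invariant a normal subgroup $R_0$ whose index is prime to $|S|$. Every $S$-invariant irreducible character of either $R$ or $R_0$ lies over or under an $S$-invariant irreducible character of the other. If $S$ centralizes $R/R_0$ and fixes $\phi\in\Irr(R_0)$, then it fixes every member of\/ $\Irr(R\mid\phi)$.
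\end{proposition}

If $K$ is a normal Hall subgroup of $M$, then any $M$-invariant $\psi\in\Irr(K)$ has a canonical extension $\hat\psi$ to $M$. The map $\delta\mapsto\hat\psi\delta$ is a bijection of $\Irr(M/K)$ onto $\Irr(M\mid\psi)$.

Now let $K$ be any normal subgroup of $G$, and let $X=Kx$ be a coset. We write $G(X)$ for the stabilizer of $X$ under conjugation. Suppose that $K\le Y\le G(X)$. We call $\psi\in\Irr(K)$ \emph{$(X,Y)$-good} if it is $x$-invariant and $Y(\psi)$ fixes one, and hence every, extension of $\psi$ to $K\gen{x}$. Equivalently, $\psi$ extends to $K\gen{x,y}$ for each $y\in Y(\psi)$. The notion goes back to Gallagher \cite{ga}.

\begin{proposition}\label{Good} The number of $Y$-orbits of $(X,Y)$-good characters equals the number of $Y$-conjugacy classes of elements of $X$. If $\psi$ is $(X,G(X))$-good, then some member of\/ $\Irr(G(\psi)\mid\psi)$ is not identically zero on $X$.
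\end{proposition}
\begin{proof} Let $\mathcal F$ be the space of class functions of $K\gen{x}$ supported on $X$. These are just the functions on $X$ which are constant on $K$-conjugacy classes. An irreducible character of $K\gen{x}$ vanishes on $X$ unless it extends some $\psi\in\Irr(K)$. The extensions of an $x$-invariant $\psi$ restrict to proportional non-zero functions on $X$, spanning a line $\ell_\psi$. Distinct $\psi$ give orthogonal lines (see \cite[Lemma 8.14]{is}). So $\mathcal F$ is the direct sum of the $\ell_\psi$.

The group $Y$ permutes these lines, and $Y(\psi)$ acts trivially on $\ell_\psi$ exactly when $\psi$ is $(X,Y)$-good. Hence both numbers in the first statement equal the dimension of the space of $Y$-fixed vectors in $\mathcal F$.

If $\psi$ is $(X,G(X))$-good and $0\ne f\in\ell_\psi$, then $f^{G(\psi)}$ agrees on $X$ with a positive multiple of $f$. It is a linear combination of members of $\Irr(G(\psi)\mid\psi)$, because $f$ is a linear combination of extensions of $\psi$. This gives the second statement.
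\end{proof}

We need one deep result, which is part of Dade's theorem that the Glauberman correspondence extends to an isomorphism of character triples \cite{da2}. See also \cite[Theorem 6.5]{tu}.

\begin{theorem}[Dade]\label{Glau} Let $K$ be a normal $p'$-subgroup and $P$ a $p$-subgroup of $G$. Put $C=\C_K(P)$. The Glauberman correspondence $\psi\mapsto\psi^*$ is an $\N_G(P)$-equivariant bijection from the $P$-invariant members of\/ $\Irr(K)$ onto $\Irr(C)$. If $C\le H\le\N_G(P)$ and $H$ fixes $\psi$, then $\psi$ extends to $KH$ if and only if $\psi^*$ extends to $H$.
\end{theorem}

\section{Characters of $p$-groups}\label{Mono}

A \emph{triple} $T=(G,N,\psi)$ consists of a group $G$, a normal subgroup $N$, and $\psi\in\Irr(N)$. Its \emph{center} $\Z(T)$ is the largest normal subgroup of $G$ inside $N$ having a $G$-invariant linear character under $\psi$. That character is denoted by $\zeta^{(T)}$. We call $N/\Z(T)$ the \emph{section} of $T$.

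Suppose that $A\normaleq G$, that $A\le N$, and that $\lambda\in\Lin(A)$ lies under $\psi$. Then $T(\lambda)=(G(\lambda),N(\lambda),\psi_\lambda)$, with $\psi_\lambda$ the Clifford correspondent, is a \emph{linear reduction} of $T$. Iteration gives the \emph{multilinear reductions} of $T$. Those which admit no further proper reduction are its \emph{linear limits}. We use the following results from \cite{dl}.

\begin{theorem}[Dade and Loukaki]\label{DL} Let $T=(G,N,\psi)$ be a triple.
\begin{enumerate}
\item[(a)] With $A$ and $\lambda$ as above, $\zeta^{(T(\lambda))}$ extends both $\lambda$ and $\zeta^{(T)}$. Furthermore, $T(\lambda)=T$ if and only if $A\le\Z(T)$.
\item[(b)] If $(G',N',\psi')$ is a multilinear reduction of $T$, then $\psi'$ induces $\psi$, and $G'(\psi')N=G(\psi)$.
\item[(c)] All linear limits of $T$ have isomorphic sections.
\item[(d)] Suppose that the section $V$ of a linear limit $T'=(G',N',\psi')$ is nilpotent. Then $\psi'$ is $G'$-invariant and $V$ is abelian. The form $\zeta^{(T')}([\,\cdot\,,\cdot\,])$ makes $V$ an anisotropic symplectic $G'/N'$-group, and so an orthogonal product of simple ones. As a symplectic $G(\psi)/N$-group, $V$ does not depend on $T'$.
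\item[(e)] If the section of $T$ is abelian and its form is non-singular, then the section of a linear limit is $I^\perp/I$, for some invariant isotropic subgroup $I$.
\end{enumerate}
\end{theorem}

Here \emph{anisotropic} means that there is no non-trivial invariant isotropic subgroup. We shall also use an immediate consequence of Clifford theory. If $N\le M\normaleq G$ and $\theta\in\Irr(M\mid\psi)$, then a chain of linear characters reducing $T$ to $(G',N',\psi')$ also reduces $(G,M,\theta)$ to a triple $(G',G'\cap M,\theta')$, and
\begin{equation}\label{Mult} \gen{\theta'_{N'},\psi'}=\gen{\theta_N,\psi}. \end{equation}

For the rest of this section $p$ is an odd prime and $S$ is a $p'$-group of odd order. If $V$ is a symplectic $\mathbb F_pS$-module, let $[V]$ be the list of multiplicities in $V$, taken modulo $2$, of the non-trivial self-dual simple $\mathbb F_pS$-modules. Then $[V]$ is additive, and $[I^\perp/I]=[V]$ for any isotropic submodule $I$. Dade \cite[1.10, 2.1, 2.10]{da3} showed that an anisotropic module is a direct sum of pairwise non-isomorphic non-trivial self-dual simple modules. So $[V]=0$ if and only if $V$ is \emph{hyperbolic}, that is, has a submodule $I=I^\perp$. Loukaki \cite[Theorem A]{lo2} showed that $V$ is hyperbolic if its restriction to every cyclic subgroup of $S$ is.

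Let $S$ act on a $p$-group $E$ and fix $\delta\in\Irr(E)$. We define
\[ w_S(\delta)=[V], \]
where $V$ is the section of a linear limit of $(ES,E,\delta)$, and $ES$ is the semidirect product. This is well defined by Theorem \ref{DL}(d). By Proposition \ref{Coprime} we can reach a limit using only $S$-invariant linear characters. In view of Theorem \ref{DL}(e), we have
\begin{equation}\label{WEq} w_S(\delta)=[E'/\Z(\delta')] \end{equation}
for any multilinear reduction $(E'S,E',\delta')$ obtained in this way such that $E'/\Z(\delta')$ is elementary abelian.

\begin{lemma}\label{AddLemma} Let $E_0$ be an $S$-invariant normal subgroup of $E$ with elementary abelian factor group. Let $\delta_0$ be an $S$-invariant irreducible constituent of $\delta_{E_0}$, of multiplicity $e$. Then
\[ w_S(\delta)=w_S(\delta_0)+[V], \]
where $V$ is a symplectic module of order $e^2$ which is isomorphic to an $S$-invariant section of $E/E_0$.
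\end{lemma}
\begin{proof} Reduce $(ES,E_0,\delta_0)$ to a linear limit by means of $S$-invariant characters, and reduce $(ES,E,\delta)$ along with it. By \eqref{Mult} we may assume that the former triple is its own limit. After factoring out the kernel of its central character, we may also assume that its center $Z$ is cyclic and central in $ES$.

Now $E_0/Z$ is a semisimple $\mathbb F_p[ES]$-module, so $E$ centralizes it. Since the form on $E_0/Z$ is non-singular, every automorphism of $E_0$ which centralizes $Z$ and $E_0/Z$ is inner. Hence $E$ is the central product of $E_0$ and $C=\C_E(E_0)$, with $C/Z\simeq E/E_0$. The character $\delta$ is the central product of $\delta_0$ with some $\gamma\in\Irr(C)$ of degree $e$. Then $V=C/\Z(\gamma)$ is symplectic of order $e^2$, and $E/\Z(\delta)$ is the orthogonal sum of $E_0/Z$ and $V$. Apply \eqref{WEq}.
\end{proof}

Any $S$-invariant subgroup $E_0$ of $E$ is joined to $E$ by an $S$-invariant subnormal series with elementary abelian factors. So the case $e=1$ of the lemma gives
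\begin{equation}\label{IndEq} w_S(\delta_0^E)=w_S(\delta_0) \end{equation}
whenever $\delta_0\in\Irr(E_0)$ is $S$-invariant and $\delta_0^E$ is irreducible.

We call $\delta$ \emph{$S$-monomial} if it is induced from an $S$-invariant linear character of an $S$-invariant subgroup. When $S=\gen{x}$ we say \emph{$x$-monomial}.

\begin{proposition}\label{MonoProp} The following are equivalent for an $S$-invariant character $\delta\in\Irr(E)$.
\begin{enumerate}
\item[(a)] $\delta$ is $S$-monomial.
\item[(b)] $w_S(\delta)=0$.
\item[(c)] $\delta$ is $x$-monomial for every $x\in S$.
\item[(d)] The extensions of $\delta$ to $ES$ are monomial.
\end{enumerate}
\end{proposition}
\begin{proof} Condition (a) implies (b) by \eqref{IndEq}. If (b) holds, then the anisotropic section $V$ of a limit is trivial, so the character in that limit is linear. This gives (a). By \eqref{WEq} the restriction of $V$ to $\gen{x}$ has class $w_{\gen{x}}(\delta)$. Hence Loukaki's theorem shows that (b) and (c) are equivalent.

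If $\delta=\lambda^E$ with $\lambda\in\Lin(E_0)$ invariant under $S$, then the extensions of $\lambda$ to $E_0S$ induce those of $\delta$. Conversely, suppose that an extension of $\delta$ is induced from $\mu\in\Lin(H)$. Then $H$ has $p$-power index in $ES$, and after conjugation contains $S$. So $\mu_{H\cap E}$ is $S$-invariant and induces $\delta$.
\end{proof}

We say that a $p'$-element $x$ \emph{acts monomially} on $E$ if every $x$-invariant irreducible character of $E$ is $x$-monomial.

\section{Invariant $p$-subgroups}\label{Inv}

From now until the end of \S\ref{Limits} we fix $N\in\LL$. For a given odd prime $p$ we put
\[ K=\OO_{p'}(N)\quad\text{and}\quad L=\OO_{p',p}(N). \]
Then $N/L$ is a $p'$-group, and every $p$-subgroup of $N$ lies in $L$. The hypothesis on the $q$-lengths for $q\ne p$ enters through the next result.

\begin{proposition}\label{ConjProp} Suppose that a $p'$-element $x\in N$ normalizes two $p$-subgroups $E_1$ and $E_2$ of $N$. Then $\gen{E_1,E_2^c}$ is a $p$-group for some $c\in\C_K(x)$.
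\end{proposition}
\begin{proof} The group $L_0=\gen{E_1,E_2}$ has the normal $p$-complement $K_0=K\cap L_0$. We find $c$ in $K_0$ by induction on $|L_0|$, working in $H=L_0\gen{x}\in\LL$. We may assume that $K_0\ne1$. Let $A\le K_0$ be a minimal normal subgroup of $H$. It is an abelian $q$-group for some prime $q\ne p$. Write $x=ut$, where $u$ is the $q$-part and $t$ the $q'$-part of $x$.

Since $H$ has $q$-length one, $u$ lies in $\OO_{q',q}(H)$. So $[E_i,u]$ is a $p$-subgroup of $\OO_{q',q}(H)$, and hence lies in $\OO_{q'}(H)$. The $E_i$ generate $L_0$. Therefore $[L_0,u]\le\OO_{q'}(H)$, and
\begin{equation}\label{UEq} [L_0,u]\cap A=1. \end{equation}
In particular, $u$ centralizes $A$.

Induction in $H/A$ gives $c\in K_0$ such that $[c,x]\in A$ and $M/A$ is a $p$-group, where $M=\gen{E_1,E_2^c}A$. Since $t$ has order prime to $|A|$, we may change $c$ within $Ac$ so that it centralizes $t$. It centralizes $u$ by \eqref{UEq}. So $c\in\C_{K_0}(x)$.

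The $q'$-groups $E_1\gen{t}$ and $E_2^c\gen{t}$ lie in complements $H_1$ and $H_2$ to the normal Sylow $q$-subgroup $A$ of $M\gen{t}$. Choose $a\in A$ with $H_2^a=H_1$. The elements $t$ and $t^a$ of $H_1$ are congruent modulo $A$, and hence equal. Thus $a$ centralizes $x$. Both $E_1$ and $E_2^{ca}$ lie in the $p$-group $H_1\cap M$.
\end{proof}

It follows that the maximal $x$-invariant $p$-subgroups $E$ of $N$ are all conjugate under $\C_K(x)$. So the subgroup
\[ D(x)=KE \]
of $L$ depends only on $x$.

Now let $N$ be normal in an arbitrary group $G$. Clearly $D(x^g)=D(x)^g$ for $g\in G$. Fix a $p'$-element $x\in N$. Every element of the coset $X=Kx$ is then a $p'$-element. Let $D$ and $Y$ be subgroups satisfying
\begin{equation}\label{DYConds} K\le D\le L,\quad D^x=D,\quad\text{and}\quad K\le Y\le G(X)\cap\N_G(D). \end{equation}
Choose a Sylow $p$-subgroup $P$ of $D$, and put
\[ C=\C_K(P)=\N_K(P),\quad X^*=X\cap\N_G(P),\quad Y^*=\N_Y(P). \]
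The group $K$ permutes the Sylow $p$-subgroups of $D$ transitively. So $X^*$ is a coset of $C$, and $Y=KY^*$.

\begin{proposition}\label{FusionProp} Inclusion induces a bijection from the $Y^*$-conjugacy classes in $X^*$ onto the $Y$-conjugacy classes of elements $x'\in X$ such that $D\le D(x')$.
\end{proposition}
\begin{proof} Each $x'\in X^*$ normalizes $P$, so that $D\le D(x')$. Conversely, suppose that $x'\in X$ and $D\le D(x')=KE$, with $E$ an $x'$-invariant $p$-group. Then $D\cap E$ is an $x'$-invariant Sylow $p$-subgroup of $D$. Hence some $K$-conjugate of $x'$ lies in $X^*$.

Suppose that $x_1$ and $x_2=x_1^y$ both lie in $X^*$, with $y\in Y$. Then $x_2$ normalizes the two Sylow $p$-subgroups $P$ and $P^y$ of $D$. By Proposition \ref{ConjProp} we have $P^{yc}=P$ for some $c\in\C_K(x_2)$. The element $yc$ of $Y^*$ conjugates $x_1$ to $x_2$.
\end{proof}

\section{Counting good characters}\label{Count}

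We keep the notation of the preceding section.

\begin{theorem}\label{CountThm} If $D$ and $Y$ satisfy \eqref{DYConds}, then the following numbers are equal:
\begin{enumerate}
\item[(a)] the number $a(D,Y)$ of $Y$-conjugacy classes of elements $x'\in X$ with $D(x')=D$;
\item[(b)] the number $b(D,Y)$ of $Y$-orbits of $(X,Y)$-good characters $\psi\in\Irr(K)$ with $L(\psi)=D$.
\end{enumerate}
\end{theorem}
\begin{proof} We use induction on $[L:D]$. Let $D'$ run over representatives for the $Y$-orbits of $x$-invariant subgroups between $D$ and $L$. By Proposition \ref{FusionProp}, the sum
\[ \sum_{D'}a(D',\N_Y(D')) \]
is the number of $Y^*$-conjugacy classes in $X^*$.

If $\psi\in\Irr(K)$ is $x$-invariant, then $L(\psi)$ is normalized by $x$ and by $Y(\psi)$. Hence the sum
\[ \sum_{D'}b(D',\N_Y(D')) \]
is the number of $Y$-orbits of $P$-invariant $(X,Y)$-good characters of $K$. Fix $x^*\in X^*$. Since $Y=KY^*$, a character $\psi$ is $(X,Y)$-good if and only if it extends to $K\gen{x^*,y}$ for each $y\in Y^*(\psi)$. By Theorem \ref{Glau}, this holds for a $P$-invariant $\psi$ if and only if $\psi^*$ is $(X^*,Y^*)$-good. So the second sum is the number of $Y^*$-orbits of $(X^*,Y^*)$-good characters of $C$.

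Proposition \ref{Good}, applied to $C\normaleq\N_G(P)$, shows that the two sums are equal. Their terms with $D'>D$ agree by induction. Therefore $a(D,Y)=b(D,Y)$.
\end{proof}

Whether $a(D,Y)$ is zero does not depend on $Y$. This is what makes the theorem useful.

\begin{corollary}\label{GoodCor} For any $p'$-element $x\in N$ there is a $(Kx,G(Kx))$-good character $\psi\in\Irr(K)$ with $L(\psi)=D(x)$. Conversely, if $\psi\in\Irr(K)$ is $x$-invariant, then $L(\psi)=D(x')$ for some $x'\in Kx$.
\end{corollary}
\begin{proof} For the first statement take $D=D(x)$ and $Y=G(X)\cap\N_G(D)$. Then $a(D,Y)>0$, and $Y(\psi)=G(X)\cap G(\psi)$ for any $\psi$ with $L(\psi)=D$. For the second take $D=L(\psi)$ and $Y=K$.
\end{proof}

We say that $N$ is \emph{$p$-balanced} if each $p'$-element $x\in N$ acts monomially on the maximal $x$-invariant $p$-subgroups of $N$. The action of $x$ on such a subgroup is isomorphic to that of $Kx$ on $D(x)/K$. So the corollary gives

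\begin{proposition}\label{BalProp} The group $N$ is $p$-balanced if and only if, for every $\psi\in\Irr(K)$, each $p'$-element of $N(\psi)$ acts monomially on $L(\psi)/K$. This is also equivalent to condition \textup{(c)} of Theorem A for the prime $p$.
\end{proposition}
\begin{proof} The first equivalence is immediate from Corollary \ref{GoodCor}. Suppose that these conditions hold, and let $E$ be a maximal $x$-invariant $p$-subgroup. Then $KE=L(\psi)$ for some $x$-invariant $\psi$, so every power of $x$ acts monomially on $E$. Each irreducible character of $E\gen{x}$ is induced from an extension of some $\delta\in\Irr(E)$ to its stabilizer. It is therefore monomial by Proposition \ref{MonoProp}. The same proposition gives the converse.
\end{proof}

We must also be able to start from a normal subgroup smaller than $K$. A simpler count allows this.

\begin{proposition}\label{UpProp} Let $K_1\normaleq N$ with $K_1\le K$, and let a $p'$-element $x\in N$ fix $\psi_1\in\Irr(K_1)$. Then $L(\psi_1)K=L(\psi)$ for some $x$-invariant $\psi\in\Irr(K)$.
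\end{proposition}
\begin{proof} Let $\Omega(K_1)$ be the set of $K$-orbits on $\Irr(K_1)$, and let $\Xi(K_1)$ be the set of $K$-conjugacy classes in $K_1$. The group $N/K$ acts on both. Let $k$ be an algebraically closed field of characteristic $p$, and let $W$ be the space of $K$-fixed elements in the semisimple algebra $kK_1$. The orbit sums of primitive central idempotents and the class sums are two permutation bases of $W$, isomorphic to $\Omega(K_1)$ and $\Xi(K_1)$ respectively.

Let $D$ be an $x$-invariant subgroup between $K$ and $L$. Form the Brauer quotient of $W$ at the $p$-group $D/K$, that is, the space of its fixed points modulo the traces from its proper subgroups. The $D$-fixed members of either basis give a basis of this quotient, permuted by $x$. Evaluating the Brauer character of the quotient at $x$, we see that $D\gen{x}$ fixes equally many points of $\Omega(K_1)$ and $\Xi(K_1)$. By induction on $[L:D]$, these two sets have equally many $x$-fixed points whose stabilizer in $L$ is exactly $D$.

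The orbit of $\psi_1$ is such a point for $D=L(\psi_1)K$. So there is one in $\Xi(K_1)$, which is a subset of $\Xi(K)$. The same argument with $K$ in place of $K_1$ now gives one in $\Omega(K)=\Irr(K)$.
\end{proof}

\section{Monomial overgroups}\label{Over}

The first two steps of the following proof run parallel to \cite[Lemma 2.3]{hh}, where a good coset is used for the same purpose.

\begin{theorem}\label{OverThm} If $N$ is normal in an $M$-group $G$, then $N$ is $p$-balanced.
\end{theorem}
\begin{proof} Fix a $p'$-element $x\in N$, put $M=D(x)$, and let $\delta\in\Irr(M/K)$ be $x$-invariant. We must show that $\delta$ is $x$-monomial. Corollary \ref{GoodCor} gives a $(Kx,G(Kx))$-good character $\psi\in\Irr(K)$ with $L(\psi)=M$. Put $I=G(\psi)$ and $\theta=\hat\psi\delta\in\Irr(M)$. Then $M\normaleq I$ and $x\in I(\theta)$.

\begin{step}\label{S1} Some $\chi_0\in\Irr(I(\theta)\mid\theta)$ is not identically zero on $Mx$.
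\end{step}
\begin{proof} By Proposition \ref{Good} it suffices to show that any $y\in I(\theta)$ which stabilizes $Mx$ fixes an extension of $\theta$ to $M\gen{x}$. The complements to $M/K$ in $M\gen{x}/K$ are conjugate. So, after multiplying $y$ by an element of $M$, we may assume that $y$ stabilizes $Kx$. Then $y$ fixes every extension of $\psi$ to $K\gen{x}$.

Restriction is a bijection from the extensions of $\hat\psi$ to $M\gen{x}$ onto the extensions of $\psi$ to $K\gen{x}$. Hence $y$ fixes the former as well. It also fixes $\delta$, and so fixes the canonical extension of $\delta$ to $M\gen{x}/K$. The product of these extensions of $\hat\psi$ and $\delta$ is the required extension of $\theta$.
\end{proof}

The characters $\chi_1=\chi_0^I$ and $\chi=\chi_1^G$ are irreducible. Call a pair $(U,\xi)$ \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] $K\le U\le I$, and $\xi\in\Irr(U)$ induces $\chi_1$.
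\item[(ii)] $\xi_{U\cap M}$ is a multiple of $\hat\psi_{U\cap M}\,\epsilon$, where $\epsilon\in\Irr((U\cap M)/K)$ is $z$-monomial for every $p'$-element $z\in U\cap N$.
\end{enumerate}

\begin{step} An admissible pair exists.
\end{step}
\begin{proof} Write $\chi=\lambda^G$ with $\lambda\in\Lin(H)$. The irreducible character $\lambda^{HK}$ has $p'$-degree $[K:H\cap K]$. After conjugation it lies over $\psi$. Its $\psi$-Clifford correspondent $\xi_0$ is a character of $U_0=HK\cap I$, has $p'$-degree, and induces $\chi_1$. An irreducible constituent of $\xi_0$ on the normal subgroup $U_0\cap M$ also has $p'$-degree. So it is $\hat\psi_{U_0\cap M}\,\epsilon$ with $\epsilon$ linear. The Clifford correspondent of $\xi_0$ over this constituent gives an admissible pair.
\end{proof}

\begin{step} There is an admissible pair $(U,\xi)$ with $M\le U$.
\end{step}
\begin{proof} Choose an admissible pair with $M_0=U\cap M$ as large as possible, and suppose that $M_0<M$. Let $V=M_1/M_0$ be a minimal non-trivial $U$-invariant subgroup of the $p$-group $\N_M(M_0)/M_0$. It is a simple $\mathbb F_pU$-module. Put $U_1=UM_1$. Then $U_1\cap M=M_1$, and $\xi^{U_1}$ is irreducible. The stabilizer $M_1(\epsilon)$ is $U$-invariant, so it is $M_0$ or $M_1$.

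We claim that $U\cap N$ centralizes $V$ if $M_1(\epsilon)=M_1$. Suppose otherwise. To reach a contradiction we may replace $(U_1,M_0,\hat\psi_{M_0}\epsilon)$ by an isomorphic character triple in which $M_0$ is central, keeping the same names for corresponding subgroups. The Sylow $p$-subgroup $F$ of $M_1$ then has class at most two, and $V\simeq F/Z$ with $Z=F\cap M_0$. Since $(U\cap N)/M_0$ is a $p'$-group, $U\cap N$ has a normal $p$-complement $Q$. This is normal in $U$ and acts non-trivially on the simple module $V$. So $\C_V(Q)=1$.

As $p$ is odd, Baer's addition $f+g=fg[g,f]^{1/2}$ makes $F$ an abelian group. The group $U$ acts on it additively, and the cosets of $Z$ are unchanged. By coprime action this abelian group is $Z\oplus F_1$, where $F_1=[F,Q]$ is formed additively. Thus $F_1$ is a $U$-invariant transversal to $Z$ in $F$.

Take $1\ne f\in F_1$. If both $u$ and $u^f$ lie in $U$, then $[u,f]\in U\cap F=Z$. Hence $f^u\in fZ\cap F_1=\{f\}$. So $f$ centralizes $U\cap U^f$, and $\xi$ and $\xi^f$ agree on that intersection. Since $f\notin U$, Mackey's formula shows that $\xi^{U_1}$ is reducible. This contradiction proves the claim.

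We return to the original groups. Choose an irreducible constituent $\hat\psi_{M_1}\epsilon_1$ of $(\xi^{U_1})_{M_1}$ with $\epsilon_1$ over $\epsilon$. Let $U'=U_1(\epsilon_1)$, and let $\xi'\in\Irr(U')$ be the Clifford correspondent of $\xi^{U_1}$.

Let $z$ be a $p'$-element of $U'\cap N$. The subgroup $U\cap N$ has $p$-power index in $U_1\cap N=(U\cap N)M_1$, so it contains an $M_1$-conjugate of $z$. In proving that $\epsilon_1$ is $z$-monomial we may therefore assume that $z\in U\cap N$. Then $z$ fixes both $\epsilon$ and $\epsilon_1$. By the claim, either $\epsilon$ induces $\epsilon_1$, or $z$ centralizes $V$. In both cases Lemma \ref{AddLemma} gives
\[ w_{\gen{z}}(\epsilon_1)=w_{\gen{z}}(\epsilon)=0. \]
So $(U',\xi')$ is admissible, with $U'\cap M=M_1>M_0$. This contradicts our choice.
\end{proof}

Take an admissible pair with $M\le U$. After conjugation in $I$ we may assume that $\xi_M$ is a multiple of $\theta$. Then $U\le I(\theta)$, and $\xi$ induces $\chi_0$. By Step \ref{S1} some $I(\theta)$-conjugate of the coset $Mx$ meets $U$. So $x^g\in U\cap N$ for some $g\in I(\theta)$, and $\delta$ is $x^g$-monomial. Since $g$ fixes $\delta$, it follows that $\delta$ is $x$-monomial.
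\end{proof}

\section{Nilpotent limits}\label{Limits}
\setcounter{step}{0}

Different primes $p$ require the linear reductions to be made in different orders. Theorem \ref{DL}(c) allows us to choose a separate order for each prime.

\begin{theorem}\label{LimitThm} Suppose that $N$ is $p$-balanced for every odd prime $p$. If $M\normaleq N$ and $\theta\in\Irr(M)$, then the section $B$ of any linear limit of $(N,M,\theta)$ is nilpotent.
\end{theorem}
\begin{proof} We use induction on $|M|$. It suffices to prove, for each prime $p$ dividing $|M|$, that
\begin{equation}\label{Goal} \Fit_2(B)\text{ centralizes }\OO_p(B). \end{equation}
Indeed, we then have $\Fit_2(B)\le\C_B(\Fit(B))\le\Fit(B)$, which forces $B=\Fit(B)$. Fix $p$, with the corresponding $K$ and $L$. By Theorem \ref{DL}(c) we need only prove \eqref{Goal} for one linear limit.

For $H\le N$ we write
\[ P_H=(H\cap L)K/K \]
for the normal Sylow $p$-subgroup of $HK/K$. If $\lambda\in\Lin(H)$, then the $p$-part of $\lambda_{H\cap L}$ defines a linear character $\bar\lambda$ of $P_H$. Put $K_1=K\cap M$, so that $K_1<M$.

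Let $(H,H\cap M,\eta)$ be a multilinear reduction of $(N,M,\theta)$, with center $Z$ and central character $\zeta$. We call it \emph{suitable} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] If a $p'$-element $x\in H$ fixes $\delta\in\Irr(P_H\mid\bar\zeta)$, then $\delta$ is $x$-monomial.
\item[(ii)] Each irreducible constituent of $\eta_{H\cap K_1}$ is fixed by some Sylow $p$-subgroup of $H$.
\end{enumerate}

\begin{step} A suitable reduction exists.
\end{step}
\begin{proof} Let $\psi_1\in\Irr(K_1)$ lie under $\theta$, and let $(H,H\cap K_1,\psi_1')$ be a linear limit of $(N,K_1,\psi_1)$. Its section is nilpotent by induction. So $\psi_1'$ is $H$-invariant and $HK_1=N(\psi_1)$, by Theorem \ref{DL}(b,d). The same chain of linear characters reduces $(N,M,\theta)$ to a triple $(H,H\cap M,\eta)$ with $\eta$ over $\psi_1'$. Thus (ii) holds. Since $P_H=L(\psi_1)K/K$, Propositions \ref{UpProp} and \ref{BalProp} give (i).
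\end{proof}

\begin{step} Some linear limit is suitable.
\end{step}
\begin{proof} Suppose that a suitable $(H,H\cap M,\eta)$ is not a limit. Then there are a normal subgroup $A$ of $H$ with $Z<A\le H\cap M$, and a linear character $\lambda$ of $A$ under $\eta$. Shrinking $A$, we may assume that $A/Z$ is a $q$-group for some prime $q$. It suffices to show that the proper reduction defined by $\lambda$ is suitable. Recall that its central character extends $\lambda$.

Suppose first that $q=p$. Then $A=(A\cap L)Z$ and $A\cap K\le Z$. So $\lambda$ is determined by $\zeta$ and $\bar\lambda$, and $H(\lambda)=H(\bar\lambda)$. In particular, $H\cap K$ fixes $\lambda$. Since $H\cap L=(H\cap K)P$ for any Sylow $p$-subgroup $P$ of $H$, the stabilizer $P(\lambda)$ is a Sylow $p$-subgroup of $H(\lambda)$. So (ii) is inherited. Furthermore, $P_{H(\lambda)}$ is the stabilizer of $\bar\lambda$ in $P_H$. Any of its irreducible characters over $\bar\lambda$ therefore induces a member of $\Irr(P_H\mid\bar\zeta)$. Thus (i) is inherited by \eqref{IndEq}.

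Now suppose that $q\ne p$. Put $R_0=(H\cap K_1)Z$ and $R=(H\cap K_1)A$. Both are normal in $H$, and $R/Z$ is a $p'$-group. The $p$-elements of $R\cap L$ lie in $Z$, while its $p'$-elements lie in $H\cap K_1$. Hence
\[ [R,H\cap L]\le R\cap L\le R_0. \]
So each Sylow $p$-subgroup of $H$ centralizes $R/R_0$. An irreducible constituent of $\eta_{R_0}$ is determined by $\zeta$ and by its restriction to $H\cap K_1$, which is irreducible. By (ii) and Proposition \ref{Coprime}, it follows that $[H:H(\rho)]$ is prime to $p$ for every irreducible constituent $\rho$ of $\eta_R$.

Let $\phi$ be an irreducible constituent of $\eta_\lambda$ on $H(\lambda)\cap K_1$. It lies under the Clifford correspondent $\rho_\lambda\in\Irr(R(\lambda))$ of some such $\rho$. By Clifford's theorem the pairs conjugate to $(\lambda,\phi)$ under $H(\rho)$ form a single $R$-orbit. That orbit has $p'$-length, since $Z$ acts by scalars in a representation affording $\rho$ and so fixes both $\lambda$ and $\phi$. Hence $H(\lambda)\cap H(\phi)$ contains a Sylow $p$-subgroup of $H$. This proves (ii) for the new triple. It also shows that $P_{H(\lambda)}=P_H$, which gives (i).
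\end{proof}

\begin{step} A suitable linear limit satisfies \eqref{Goal}.
\end{step}
\begin{proof} Let $(H,H\cap M,\eta)$ be such a limit, so that $B=(H\cap M)/Z$. Put $V=A/Z=\OO_p(B)$. For a constituent $\alpha\in\Irr(A)$ of $\eta_A$, the triple $(H,A,\alpha)$ has center $Z$ and no proper linear reduction. By Theorem \ref{DL}(d), $V$ is an anisotropic symplectic $\mathbb F_pH$-module, and hence is semisimple.

The subgroup $H\cap K$ centralizes $V$, since $A\cap K\le Z$. The normal $p$-subgroup $P_H$ of $HK/K$ then centralizes $V$ as well. So $V$ is anisotropic for a complement $S$ to $P_H$ in $HK/K$. We may identify $V$ with $P_A/P_Z$, its form being defined by $\bar\zeta$. Thus $P_A$ has a unique irreducible character $\delta_0$ over $\bar\zeta$, and $w_S(\delta_0)=[V]$.

Take an $S$-invariant normal series from $P_A$ to $P_H$ with elementary abelian factors. Proposition \ref{Coprime} gives $S$-invariant irreducible characters of its terms, each lying over the preceding one, starting with $\delta_0$ and ending with some $\delta\in\Irr(P_H)$. Condition (i) and Proposition \ref{MonoProp} give $w_S(\delta)=0$. By Lemma \ref{AddLemma}, every simple module occurring in $[V]$ must therefore be an $S$-composition factor of $P_H/P_A$. Since $V$ is anisotropic, this applies to every simple summand of $V$.

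Let $R/A$ be the normal $p$-complement of $\Fit_2(B)/V$. Then $R\normaleq H$ and $P_R=P_A$, so $R$ centralizes $P_H/P_A$. By the preceding paragraph $R$ centralizes $V$. So does each Sylow $p$-subgroup of $H$. Therefore $\Fit_2(B)$ centralizes $V$.
\end{proof}

This proves \eqref{Goal}, and with it the theorem.
\end{proof}

\section{Normal subgroups}\label{Final}

\begin{proof}[Proof of Theorem A] Proposition \ref{BalProp} and Theorem \ref{LimitThm} show that (c) implies (d). Assume (d), and let $\theta\in\Irr(N)$. The section of a linear limit of $(N,N,\theta)$ is anisotropic under a trivial action, and hence is trivial. So the character in that limit is linear, and it induces $\theta$. Thus (d) implies (a). Clearly (a) implies (b).

By Theorem \ref{OverThm} and Proposition \ref{BalProp}, condition (c) holds for any group in $\LL$ which is normal in an $M$-group. Such a group is therefore an $M$-group. Now suppose that $N$ is subnormal in an $M$-group $G$. Since $\LL$ is closed under subgroups and normal products, $N$ lies in the largest normal $\LL$-subgroup of $G$. Descending a subnormal series from that subgroup to $N$, we obtain (c) for $N$.
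\end{proof}

\begin{proof}[Proof of Corollary B] It suffices to recall why $N\in\LL$. Suppose that $N$ has $p$-length greater than one. After factoring out $\OO_{p'}(N)$, and then the Frattini subgroup of $\OO_p(N)$, we may assume that $V=\OO_p(N)$ is an elementary abelian group on which $N/V$ acts faithfully. Take $g\in N$ of order $p$ modulo $V$. Since $N$ has odd order, Theorem B of Hall and Higman \cite{hahi} shows that $g$ has minimal polynomial $(t-1)^p$ on $V$. So $(g-1)^{p-1}=1+g+\dots+g^{p-1}$ does not annihilate $V$. It follows that $V\gen{g}$ has class at least $p$ and exponent greater than $p$, contrary to hypothesis.
\end{proof}

To remove the subgroup $A$ in the Main Theorem we use a familiar observation.

\begin{lemma}\label{SplitLemma} Let $B$ be a complemented abelian normal subgroup of an $M$-group $G$. Then any $\lambda\in\Lin(B)$ extends to $G(\lambda)$, and $G(\lambda)/B$ is an $M$-group.
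\end{lemma}
\begin{proof} The group $G(\lambda)$ splits over $B$, so $\lambda$ has an extension $\hat\lambda\in\Lin(G(\lambda))$. Let $\beta\in\Irr(G(\lambda)/B)$, and write the irreducible character $(\hat\lambda\beta)^G$ as $\mu^G$ with $\mu\in\Lin(H)$. After conjugation $\mu^{HB}$ lies over $\lambda$. Its restriction to $B$ is $(\mu_{H\cap B})^B$, which is multiplicity free. So its $\lambda$-Clifford correspondent is linear. That correspondent induces $\hat\lambda\beta$. Hence $\beta$ is monomial.
\end{proof}

\begin{proof}[Proof of the Main Theorem] We use induction on $|N|$. Recall that $M$-groups are solvable. We may take $A$ to be the smallest normal subgroup of $N$ with $N/A\in\LL$. Then $A\normaleq G$. For each prime $q$ put
\[ A_q=\OO_q(A)\quad\text{and}\quad R_q/A_q=\OO_{q'}(N/A_q). \]
Both $A_q$ and $R_q$ are normal in $G$, and $A_q$ is abelian.

Suppose that $B=[A_q,R_q]\ne1$ for some $q$. Let $H$ be a Hall $q'$-subgroup of $R_q$. Then $A_q=B\times\C_{A_q}(H)$, and the Frattini argument shows that $\N_G(H)$ complements $B$ in $G$. Let $\theta\in\Irr(N)$ lie over $\lambda\in\Lin(B)$. By Lemma \ref{SplitLemma}, $N(\lambda)/B$ is normal in the $M$-group $G(\lambda)/B$. It satisfies our hypothesis, with $A(\lambda)/B$ in place of $A$, and so is an $M$-group by induction. The character $\theta$ is induced from the product of a linear extension of $\lambda$ to $N(\lambda)$ with an irreducible character of $N(\lambda)/B$. Hence $\theta$ is monomial.

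We may now assume that $R_q$ centralizes $A_q$ for every $q$. The group $\Fit_2(A)/A_q$ has a normal $q$-complement, which lies in $R_q/A_q$. Since the Sylow $q$-subgroups of $A$ are abelian, it follows that $\Fit_2(A)$ centralizes each $A_q$. Therefore $A=\Fit(A)$ is abelian. So $A/A_q$ is a $q'$-group, and $N/A_q$ has $q$-length at most one. Because $R_q=A_q\times\OO_{q'}(R_q)$, the group $N$ also has $q$-length at most one.

Finally, $R_2=N$, so that $N=A_2\times\OO_{2'}(N)$. The first factor is abelian. The second lies in $\LL$ and is normal in $G$, so it is an $M$-group by Theorem A. Hence $N$ is an $M$-group.
\end{proof}

\end{document}
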